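\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Pv}{\mathbb P}
\newcommand{\CA}{\mathcal A}
\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
\newcommand{\CG}{\mathcal G}
\newcommand{\RAN}{\mathrm{RAN}}
\newcommand{\Diam}{\mathrm{Diam}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ve}{\varepsilon}
\newcommand{\hV}{\widehat V}

\begin{document}

\title[Distances in RANs]{The distribution of distances in random Apollonian networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the number $N_n(k)$ of pairs of vertices at distance $k$ in a $d$-dimensional random Apollonian network after $n$ steps, for every $d\ge2$. We determine $N_n(k)$ up to a factor $1+o(1)$, simultaneously for all $k$ from $2$ to the diameter minus $\omega_n$, where $\omega_n\to\infty$ arbitrarily slowly. The answer is an explicit deterministic expression times a continuous, positive random function of $k/\log n$. The convergence holds in probability on this range, which cannot be extended, and almost surely for $k$ up to $1-\ve$ times the leading order of the diameter. In particular, the central limit theorem of Kolossv\'ary, Komj\'athy and V\'ag\'o for typical distances is strengthened to a local limit theorem for almost every realisation of the network.
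\end{abstract}

\maketitle

\section{Introduction}

An Apollonian packing is built by repeatedly placing a disc in the gap between three mutually tangent discs. Its tangency graph was put forward in \cite{Andrade,DM} as a network model with heavy-tailed degrees, strong clustering and short paths. Filling the gaps one at a time, in random order, gives the random Apollonian network (RAN) of \cite{ZYW}, which was extended to higher dimensions in \cite{ZRC}.

Two features of the distances in a RAN are well understood. The distance between two typical vertices satisfies a central limit theorem (CLT) with mean and variance of order $\log n$ \cite{KKV}, and the diameter is asymptotic to a larger multiple of $\log n$ \cite{CFU,EFG,KKV}. The CLT averages over the graph and sees a window of width $\sqrt{\log n}$. It does not say how many pairs of vertices of a given network lie at a given distance, inside that window or outside it.

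\subsection*{Our contribution}
We answer this question for all distances at once, excluding only a window of bounded width at the diameter, where no formula of this kind can hold. The result covers short distances, which are governed by the hubs, as well as typical distances, large deviations on both sides, and the approach to the diameter. For short distances the planar case $d=2$ turns out to be critical and carries an extra logarithmic factor.

\subsubsection*{Random Apollonian networks}
Fix $d\ge2$ and put $K=d+1$. To \emph{split} an active $K$-clique means to add a new vertex joined to its $K$ vertices, to deactivate the clique, and to activate the $K$ new $K$-cliques containing the new vertex. The graph $\RAN_d(0)$ arises by splitting a single clique $S$. The graph $\RAN_d(n)$ arises from $\RAN_d(n-1)$ by splitting a uniformly chosen active clique.

\subsubsection*{Structure of the paper}
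Section \ref{sec:main} contains the results and the related literature. In Section \ref{sec:structure} we express distances through the underlying tree, outline the proof and compute first moments. Section \ref{sec:root} treats distances from $S$. Section \ref{sec:pairs} treats pairs of vertices and completes the proofs.

\section{Main results}\label{sec:main}

\subsection{Distances in RANs}
Let $N_n(k)$ be the number of ordered pairs of vertices at distance $k$ in $\RAN_d(n)$. Thus $N_n(k)/(n+d+2)^2$ is the conditional probability, given the graph, that the hopcount between two uniform vertices equals $k$. Since $N_n(1)$ is deterministic, we take $k\ge2$. We write $\Diam_d(n)$ for the diameter.

Let $T$ be the maximum of $K$ independent $\mathrm{Exp}(1)$ variables, so that
\[
\E e^{-sT}=1/P(s),\qquad P(s):=\prod_{j=1}^K(1+s/j).
\]
Let $p_m$ be the density of a sum of $m\ge1$ independent copies of $T$. Put $\nu_t(m):=e^{dt}p_m(t)$, and $\nu_t(m):=0$ for $m\le0$. For $x>0$ define $s=s(x)>-1$ by $\sum_{j=1}^K(s+j)^{-1}=1/x$, let $s(0)=-1$, and set
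\[
z=P(s),\quad \theta=\log z,\quad \lambda=d+s,\quad \kappa=\sum_{j=1}^K(s+j)^{-2},\quad I=x\theta-s,
\]
all regarded as functions of $x$. Differentiation gives $s'=1/(x^2\kappa)\in[1,K]$, whence
\begin{equation}\label{eq:basic}
x\le s+1\le Kx,\qquad \lambda'=x\theta',\qquad I'=\theta,\qquad I''=\frac1{x^3\kappa}\ge\frac1x .
\end{equation}
Let $H_i=\sum_{j=1}^Kj^{-i}$. The function $I$ has its minimum $0$ at $1/H_1$. Let $c>1/H_1$ solve $I(c)=d$, and put $\theta_*=\theta(c)$ and $\lambda_*=\lambda(c)=c\theta_*>d$. For $d=2$ one has $c\approx1.668$. Finally, define
\[
b_t:=ct-\frac{3}{2\theta_*}\log t,\qquad f_t(m):=\frac{(b_t-m)_+}{t}\,\nu_t(m),\qquad F_t(k):=\sum_{i+j=k}f_t(i)f_t(j),
\]
and
\[
F^*_t(k):=F_t(k)\quad\text{if }d\ge3,\qquad F_t^*(k):=\frac{t}{k-1}F_t(k)\quad\text{if }d=2 .
\]

\begin{theorem}[Distance distribution in RANs]\label{thm:main}
Let $d\ge2$ and $t=\frac1d\log n$. There is a random function $\Phi$ on $[0,c]$, almost surely continuous and strictly positive, such that the ratios
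\[
R_n(k):=\frac{N_n(k)}{\Phi(k/2t)\,F_t^*(k)}
\]
have the following properties.
\begin{enumerate}[\upshape(a)]
\item For every sequence $\omega_n\to\infty$,
\[
\max_{2\le k\le 2b_t-\omega_n}|R_n(k)-1|\to0\quad\text{in probability.}
\]
\item For every $x_1<c$, $\max_{2\le k\le 2x_1t}|R_n(k)-1|\to0$ almost surely.
\end{enumerate}
Moreover, the sequence $\Diam_d(n)-2b_t$ is tight.
\end{theorem}

The function $\Phi$ is built from martingale limits in \eqref{eq:Psi} and \eqref{eq:Phi}. Part (a) is false for every constant $\omega_n$; see Remark \ref{rem:sharp}. The next corollary spells out three regimes.

\begin{corollary}[Typical, short and long distances]\label{cor}
Let $t=\frac1d\log n$.
\begin{enumerate}[\upshape(i)]
\item With $v=2H_2/H_1^3$, almost surely
\[
\sup_k\left|\sqrt{2\pi vt}\,\frac{N_n(k)}{n^2}-\exp\Big(-\frac{(k-2t/H_1)^2}{2vt}\Big)\right|\to0 .
\]
\item For fixed $k\ge2$, almost surely
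\[
N_n(k)\sim
\begin{cases}
4n\,(3\log n)^{k-1}/(k-1)!,& d=2,\\[2pt]
c^2\Phi(0)\,K^k\,n^{2-2/d}\,(2t)^{k-2}/(k-2)!,& d\ge3.
\end{cases}
\]
\item There is a constant $\gamma_d>0$ such that, if $\Delta=2b_t-k\to\infty$ and $\Delta=o(\sqrt t)$, then
$N_n(k)/(\Delta^3e^{\theta_*\Delta})\to\gamma_d\Phi(c)$ in probability.
\end{enumerate}
\end{corollary}

\begin{remark}
Part (i) contains the CLT of \cite{KKV} for two uniform active cliques, whose centring and variance equal $2t/H_1$ and $vt$. Indeed, for fixed $M$, two uniform vertices of $\RAN_d(Mn)$ lie inside distinct active cliques of $\RAN_d(n)$ with probability at least $1-2/M-o(1)$. By symmetry these cliques form a uniform pair, and the number of vertices inside them is tight. Now let $M\to\infty$.
\end{remark}

\subsection{Related literature}
Albenque and Marckert \cite{AM} proved a law of large numbers for typical distances when $d=2$. The closest work to ours is that of Kolossv\'ary, Komj\'athy and V\'ag\'o \cite{KKV}, who obtained the CLT in every dimension. We use their coding of the vertices, their embedding in continuous time, and their link between shortest paths and coupon collecting. The first order of the diameter is due to \cite{CFU,EFG,KKV}; the papers \cite{CFU,EFG} classify cliques by the distances of their vertices from the root, as we do in Section \ref{sec:brw}. The correction $\frac32\log t$ is the usual one for branching random walks \cite{ABR,Aid}. We record the tightness of the diameter to show that the range in Theorem \ref{thm:main} is complete.

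Distances from a root have been studied much more than distances between pairs. Almost sure asymptotics for such profiles, away from the ends of the range, go back to \cite{Big,CDJ}; see also \cite{Sch}. Our Proposition \ref{prop:bulk} adapts the $L^p$ method of Biggins \cite{Big}. For increasing $k$-trees, \cite{DHBS} gives the mean profile and limit laws at bounded distance from the root. The linear factor in $f_t$ is the counterpart of the one found for extreme level sets of branching Brownian motion in \cite{CHL}. Near the diameter we rely on two theorems of Madaule \cite{M1,M2}. The profile of pairwise distances was studied in \cite{BJ} for simply generated trees, where distances are of order $\sqrt n$. We know of no earlier asymptotics for $N_n(k)$ in RANs with $k$ growing.

\section{Structure of RANs}\label{sec:structure}

Throughout, $C$ and $\eta$ are positive constants that may change from line to line, and $t\ge t_0$ for a large constant $t_0$. We use the convention $0^0=1$.

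\subsection{Tree structure of RANs}
We start at time $0$ from the active clique $S$ and let every active clique split at rate $1$. At its jump times this process runs through $\RAN_d(0),\RAN_d(1),\dots$. Let $(\CF_r)$ be its filtration and $n_t$ the number of splits up to time $t$. By standard facts on Markov branching processes \cite{AN}, $e^{-dt}n_t\to Z\in(0,\infty)$ almost surely, and $\sup_te^{-dt}n_t$ has all moments. The splitting times have intensity $e^{d\tau}\,\mathrm d\tau$.

The vertices of each clique occupy the positions $\Sigma=\{1,\dots,K\}$, and cliques are coded by words over $\Sigma$. We put $S_\varnothing=S$. The vertex inserted in $S_w$ is called $w$, and $S_{wa}$ is obtained from $S_w$ by putting the vertex $w$ in position $a$. Let $\sigma_w$ and $\tau_w$ be the times at which $S_w$ is created and split, and let $\CA_r$ be the set of codes of the cliques active at time $r$.

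A vertex $v$ is \emph{inside} $S_w$ if $w$ is a prefix of $v$. Every path from such a vertex to a vertex not inside $S_w$ meets $S_w$. As $S_w$ is a clique, later splits never change a distance. We say that $v$ has \emph{type} $(m,A)$ relative to $S_w$ if $\dist(v,S_w)=m$ and $A\subseteq\Sigma$ is the set of positions of the nearest vertices of $S_w$. The other vertices of $S_w$ are then at distance $m+1$. Put $\delta_w=\dist(S_w,S)$.

\begin{lemma}[Types]\label{lem:types}
\begin{enumerate}[\upshape(a)]
\item The vertex $w$ has type $(1,\Sigma)$ relative to $S_w$. Type $(m,A)$ relative to $S_{wa}$ gives, relative to $S_w$, type $(m,A\setminus\{a\})$ if $A\ne\{a\}$ and type $(m+1,\Sigma)$ if $A=\{a\}$.
\item Type $(m,B)$ relative to $S_w$ gives a type $(m+\delta(w,B),\pi(w,B))$ relative to $S$. Here $\delta(w,B)\in\{\delta_w,\delta_w+1\}$, and $\delta(w,B)=\delta_w$ for $B=\Sigma$ and for at least one singleton $B$.
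\item Let $a\ne b$. If $u$ has type $(i,A)$ relative to $S_{wa}$ and $v$ has type $(j,B)$ relative to $S_{wb}$, then $\dist(u,v)=i+j+\iota$. Here $\iota=\iota(a,A,b,B)$ is $0$ if the two sets of nearest vertices intersect, and $1$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
The vertex of $S_w\setminus S_{wa}$ is adjacent to all of $S_{wa}$, and can be reached from inside $S_{wa}$ only through $S_{wa}$. So it is at distance $m+1$, which proves (a). For (b), iterate (a) and use $\dist(v,S)=\min_{y\in S_w}(\dist(v,y)+\dist(y,S))$. For (c), note that a path from $u$ to $v$ meets $S_{wa}$ and then $S_{wb}$, and that $S_{wa}\cup S_{wb}$ is a clique.
\end{proof}

Let $L_t(m,A)$ be the number of vertices inserted by time $t$ that have type $(m,A)$ relative to $S$. Put $L_t(m)=\sum_AL_t(m,A)$ and $\mu_t(m,A)=\E L_t(m,A)$. These vanish for $m\le0$.

\subsection{Distances in RANs: the main idea}
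By Lemma \ref{lem:types}(c), the pairs with last common ancestor $w$ are counted by convolutions of independent copies of $L$. So we first show that $L_t(m,A)\approx U^A(m/t)f_t(m)$, uniformly in $m$, for a random continuous function $U^A$.

For $m/t$ away from $c$, this follows by conditioning on the early evolution. Near $b_t$ the mean of $L_t(m)$ is dominated by rare events, and we borrow the method of images from the theory of killed Brownian motion. From $L_t(m)/\nu_t(m)$ we subtract the same quantity at the mirror image $m^*$ of $m$ in $b_t$. The subtracted term is zero with high probability, but it cancels the large jumps of the associated martingale.

It remains to sum over $w$. The sum is dominated by the oldest vertices when $2\lambda(k/2t)>d$. This fails only for $d=2$ and $k=o(t)$, where a law of large numbers over $w$ takes over.

\subsection{First moments}
For $|A|=j$ put
\[
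a_A(s)=a_j(s):=\frac{1}{(d+s)\,j\binom Kj}\prod_{i=1}^{j-1}\Big(1+\frac si\Big).
\]
A given word of length $g$ is active at time $r$ with probability $e^{-r}r^g/g!=e^{dr}\cdot e^{-Kr}r^g/g!$. Reading words backwards, we see that $\partial_r\mu_r(m,A)$ is $e^{dr}$ times the probability that the following chain is in state $(m,A)$ at time $r$. The chain starts from $(1,\Sigma)$, and each symbol $a$ arrives at rate $1$ and acts as in Lemma \ref{lem:types}(a). This is a repeated coupon collector, with $A$ the set of missing coupons. Its holding rate is $|A|$, and $A$ is uniform given its size. Hence, for $m\ge1$ and $s>-1$,
\begin{equation}\label{eq:laplace}
\int_0^\infty e^{-(d+s)t}\mu_t(m,A)\,\mathrm dt=a_A(s)P(s)^{-m}.
\end{equation}
The same holds for $\nu_t(m)$ with $a_A$ replaced by $1$.

The density of $T$ is $Ke^{-t}(1-e^{-t})^d$. So $e^tp_m(t)/t^{m-1}$ is the integral of $\prod_{i\le m}K(1-e^{-ty_i})^d$ over the unit simplex, and it increases to $K^m/(m-1)!$. Thus
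\begin{gather}
\nu_{t-\tau}(m)\le e^{-(d-1)\tau}(1-\tau/t)^{m-1}\nu_t(m)\qquad(0\le\tau\le t),\label{eq:mono}\\
\nu_t(m)\sim e^{(d-1)t}K^mt^{m-1}/(m-1)!\qquad(m\text{ fixed}).\label{eq:fixed}
\end{gather}
Both $\mu$ and $\nu$ increase in time. Restricting the integral in \eqref{eq:laplace} to $[u,\infty)$ therefore gives
\begin{equation}\label{eq:chernoff}
\mu_u(m,A)+\nu_u(m)+\ind_{\{m=1\}}\le Ce^{\lambda(x)u}z(x)^{-m}\qquad(u\ge0,\ m\in\mathbb Z,\ 0<x\le3c).
\end{equation}

For $r\ge0$ and integers $\delta\ge0$ put
\[
\varphi(s)=a_B(s)P(s)^\delta e^{-(d+s)r},\qquad G(r,\delta)=\sup_{0\le x\le3c}z(x)^\delta e^{-\lambda(x)r}.
\]
Let $h=h_0/(1+r)$, where $h_0$ is a small constant. Let $s_0\in[-1,s(2c)]$ and $s=s_0+\rho e^{\pm2\pi i/3}$ with $\rho\ge0$. On the disc of radius $h$ about $s$ we have $|P|\le P(s_0+h)(1+\rho/h)^K$. By Cauchy's estimate, for $l\le2$,
\begin{equation}\label{eq:cauchy}
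|\varphi^{(l)}(s)|\le C(1+r)^l\,\big[P(s_0+h)^\delta e^{-(d+s_0+h)r}\big]\,e^{C\rho(1+r)(1+\delta)} .
\end{equation}
The factor in square brackets is at most $G(r,\delta)$.

\begin{lemma}[Saddle point estimates]\label{lem:saddle}
Let $1\le m\le2ct$, and evaluate $s,z,\lambda,\kappa$ at $x=m/t$. Then
\begin{equation}\label{eq:saddle}
\nu_t(m)=\frac{e^{\lambda t}z^{-m}}{\sqrt{2\pi m\kappa}}\big(1+O(1/m)\big),\qquad \nu_t(m)\asymp\frac{\sqrt m}{t}e^{\lambda t}z^{-m}.
\end{equation}
For $0\le r\le t^{1/5}$ and all $\delta\ge0$,
\begin{equation}\label{eq:ratio}
\Big|\frac{\mu_{t-r}(m-\delta,B)}{\nu_t(m)}-a_B(s)z^\delta e^{-\lambda r}\Big|\le\frac{C(1+r)^2}{t}\,G(r,\delta).
\end{equation}
The same bound holds with $\nu_{t-r}(m-\delta)$ in place of $\mu_{t-r}(m-\delta,B)$ and $1$ in place of $a_B$.
\end{lemma}

\begin{proof}
Write $s_0=s(x)$, $\zeta=s_0+1\asymp m/t$ and $\gamma=\sqrt m/t$. Let $\Gamma=\{s_0+\rho e^{\pm2\pi i/3}:\rho\ge0\}$, oriented upwards. Since $t=m\sum_j(s_0+j)^{-1}$,
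\[
\CE(s):=e^{(s-s_0)t}\Big(\frac{P(s_0)}{P(s)}\Big)^m=\prod_{j=1}^K\Big(\frac{e^{\xi_j}}{1+\xi_j}\Big)^m,\qquad \xi_j=\frac{s-s_0}{s_0+j}.
\]
The transforms \eqref{eq:laplace} are rational, with poles to the left of $\Gamma$. So for $\delta<m$,
\begin{equation}\label{eq:inv}
\nu_t(m)=\frac{e^{\lambda t}z^{-m}}{2\pi i}\int_\Gamma\CE\,\mathrm ds,\qquad
\mu_{t-r}(m-\delta,B)=\frac{e^{\lambda t}z^{-m}}{2\pi i}\int_\Gamma\CE\varphi\,\mathrm ds .
\end{equation}
On $\Gamma$ we have $|e^{\xi}/(1+\xi)|^2=e^{-|\xi|}/(1-|\xi|+|\xi|^2)\le\exp(-\eta\min(|\xi|,|\xi|^2))$ for $\xi=\xi_j$. Hence $|\CE|\le\exp(-\eta\min(t\rho,\rho^2/\gamma^2))$, and
\begin{equation}\label{eq:second}
\int_\Gamma|\CE|\,\rho^2e^{C\rho\sqrt t}\,|\mathrm ds|=O(\gamma^3).
\end{equation}
In the variable $(s-s_0)/\zeta$, the function $m^{-1}\log\CE$ has uniformly bounded derivatives near $0$, and its second derivative at $0$ is $\zeta^2\kappa\in[1,K]$. Laplace's method therefore gives the first formula in \eqref{eq:saddle}. The second follows from it for large $m$, and from \eqref{eq:fixed} for bounded $m$.

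On $\Gamma$ we also have $\CE'/\CE=m\kappa\,(s-s_0+O(\rho^2/\zeta))$. Since $\int_\Gamma\CE'\,\mathrm ds=0$, it follows that $\int_\Gamma(s-s_0)\CE\,\mathrm ds=O(\gamma^3/\zeta)=O(\gamma/t)$. Suppose that $\delta\le t^{1/4}$ and $\delta<m$. Expand $\varphi$ to first order at $s_0$ in \eqref{eq:inv}, and bound the remainder by \eqref{eq:cauchy} and \eqref{eq:second}. As $\gamma^2\le C/t$, this gives \eqref{eq:ratio}.

The restriction $\delta<m$ can be dropped. For $\delta>m$ the second integrand in \eqref{eq:inv} is entire, because $P(-d)=0$, and both sides vanish. For $\delta=m$ the pole at $-d$ makes the two sides differ by $O(1)$, and $1/\nu_t(m)\le Ctz^\delta e^{-\lambda t}\le G(r,\delta)/t$. Finally, let $\delta>t^{1/4}$. By \eqref{eq:chernoff}, both terms on the left of \eqref{eq:ratio} are at most $Ct\,z(2c)^\delta\le Cte^{Cr-\eta\delta}G(r,\delta)\le G(r,\delta)/t$. The proof for $\nu$ is the same.
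\end{proof}

Since $\lambda t-\theta m=t(d-I(m/t))$, expanding $I$ at $c$ in \eqref{eq:saddle} gives
\begin{equation}\label{eq:front}
\nu_t(b_t+v)=t\exp\big(-\theta_*v+O(1+v^2/t)\big)\qquad(|v|\le ct/2,\ b_t+v\in\mathbb Z).
\end{equation}

\section{Distances from the initial clique}\label{sec:root}

\subsection{Martingales}
For $0\le x\le3c$ define
\[
W_r^A(x):=e^{-\lambda r}\sum_{w\in\CA_r}\ \sum_{B:\,\pi(w,B)=A}a_B(s)\,z^{\delta(w,B)} .
\]
We have $(K-j)(a_j+a_{j+1})=(1+\lambda)a_j$ for $j<K$, and $Kza_1=(1+\lambda)a_K$. By Lemma \ref{lem:types}(a), the inner sums of the children of $w$ therefore add up to $1+\lambda$ times the inner sum of $w$. So $W_r^A(x)$ is a martingale with mean $a_A(s)$. As $a_1$ is bounded below, Lemma \ref{lem:types}(b) yields the first of the bounds
\begin{equation}\label{eq:mean}
\E\sum_{w\in\CA_r}z^{\delta_w}\le Ce^{\lambda r},\qquad \E\,\CG_r\le C(1+r),\quad\text{where }\CG_r:=\sum_{w\in\CA_r}G(r,\delta_w).
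\end{equation}
The second follows from the first on a grid of mesh $1/(1+r)$, because $z$ is increasing. We also use the martingales
\begin{equation}\label{eq:doob}
\E[L_t(m,A)\mid\CF_r]=L_r(m,A)+\sum_{w\in\CA_r}\ \sum_{B:\,\pi(w,B)=A}\mu_{t-r}(m-\delta(w,B),B).
\end{equation}
When $S_w$ splits, the jump of \eqref{eq:doob} is a signed sum of boundedly many terms $\mu_{t-r}(m-\delta,B)$ and $\ind_{\{m-\delta=1\}}$ with $\delta_w\le\delta\le\delta_w+2$. The coefficients do not depend on $m$.

All these martingales are compensated sums of their jumps. Suppose that the jump caused by splitting $S_w$ at time $r$ is at most $J(r,w)$ in absolute value. For $1<p\le2$ the Burkholder--Davis--Gundy inequality gives
\begin{equation}\label{eq:bdg}
\E|M_{R'}-M_R|^p\le C\,\E\int_R^{R'}\sum_{w\in\CA_r}J(r,w)^p\,\mathrm dr .
\end{equation}
For $N$ martingales with a common bound $J$ we have the following form of Nemirovski's inequality (see \cite{DGVW}):
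\begin{equation}\label{eq:nem}
\E\max_{i\le N}|M^i_{R'}-M^i_R|^{3/4}\le C\log(2N)\,\E\Big(\int_R^{R'}\sum_{w\in\CA_r}J(r,w)^2\,\mathrm dr\Big)^{3/8}.
\end{equation}
To see this, take $q=2+\log N$, so that $\|\cdot\|_\infty\le\|\cdot\|_q\le e\|\cdot\|_\infty$ on $\mathbb R^N$. The second derivative of $\|\cdot\|_q^2$ in a direction $y$ is at most $2(q-1)\|y\|_q^2$. So $\E\|M_\tau-M_R\|_q^2\le e^2q\,\E\int_R^\tau\sum_wJ^2\,\mathrm dr$ for stopping times $\tau\in[R,R']$. Lenglart's domination inequality \cite[Proposition IV.4.7]{RY}, with exponent $3/8$, gives \eqref{eq:nem}.

\begin{proposition}[Away from the front]\label{prop:bulk}
The limit $W^A=\lim_rW_r^A$ is a continuous function on $[0,c)$, with $\E W^A(x)=a_A(s(x))$. For $x_1<c$ we have $\E\sup_{[0,x_1]}W^A<\infty$, and
\[
\epsilon(t):=\max_{1\le m\le x_1t}\Big|\frac{L_t(m,A)}{\nu_t(m)}-W^A(m/t)\Big|
\]
satisfies $\epsilon(t)\to0$ almost surely and $\E\sup_{t\ge t_0}\epsilon(t)<\infty$.
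\end{proposition}

\begin{proof}
Fix $x_2\in(x_1,c)$ and $p\in(1,2]$ with $p\theta(x_2)\le\theta_*$. For $x\le x_2$ define $x'$ by $z(x')=z(x)^p$. Then $\lambda(x')<p\lambda(x)$. If $z(x)\le1$ this holds because $x'\le x$. Otherwise it holds because $\lambda/\theta$, as a function of $\theta\in(0,\theta_*)$, has derivative $(I-d)/\theta^2<0$. By \eqref{eq:mean} and compactness,
\begin{equation}\label{eq:Lp}
\E\sum_{w\in\CA_r}(z^{\delta_w}e^{-\lambda r})^p\le Ce^{-\eta r}\qquad(0\le x\le x_2).
\end{equation}
Apply \eqref{eq:bdg} to $W_r^A$ and $\partial_sW_r^A$, bounding their jumps by \eqref{eq:cauchy} with $\rho=0$ and $h_0$ small. Since $\sup|g|\le C\int(|g|+|g'|)$ on an interval, $W^A_r$ converges uniformly, and
\[
\E\sup_{[0,x_1]}|W^A-W_r^A|\le Ce^{-\eta r}.
\]

Let $M_r$ be \eqref{eq:doob} divided by $\nu_t(m)$, and let $x=m/t$. By \eqref{eq:chernoff} and \eqref{eq:saddle}, its jumps are at most $Ctz^{\delta_w}e^{-\lambda r}$. So with $R=\lceil\log^2t\rceil$, \eqref{eq:bdg} and \eqref{eq:Lp} give $\E|M_t-M_R|\le Cte^{-\eta R}$. By \eqref{eq:ratio},
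\[
|M_R-W^A_R(x)|\le CR^2e^{-\sqrt R}\,\CG_R+L_R(m)/\nu_t(m).
\]
The first term on the right does not depend on $m$, and its mean is summable over integers $R$. The second has mean at most $Cte^{-(t-R)}$. This bound and the one for $M_t-M_R$ are summable over $m\le x_1t$ and $t\in\{\sqrt j:j\in\mathbb N\}$. This proves both claims about $\epsilon(t)$ along that grid. They extend to all $t$, since $x_1$ is arbitrary, $L_t$ increases with $t$, and $\nu_{t-r}(m)/\nu_t(m)\to1$ uniformly when $r\to0$ and $t\to\infty$.
\end{proof}

\subsection{An embedded branching random walk}\label{sec:brw}
Put
\[
V(r,\delta)=\lambda_*r-\theta_*\delta,\quad \hV(r,\delta)=V(r,\delta)-\tfrac32\log(1+\delta),\quad
\Xi_k(\beta)=\sum_{w:\,\delta_w=k}e^{-\beta\hV(\sigma_w,k)} .
\]

\begin{lemma}\label{lem:brw}
If $\beta>1$ and $0<q<1/\beta$, then $\sup_k\E\,\Xi_k(\beta)^q<\infty$. As $x\uparrow c$, the ratio $\sum_AW^A(x)/(c-x)$ converges in probability to an almost surely positive limit.
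\end{lemma}

\begin{proof}
Let $\mathcal P_k$ be the set of $w$ such that all vertices of $S_w$ are at distance exactly $k$ from $S$. A line of descent passes from $\mathcal P_k$ to $\mathcal P_{k+1}$ as soon as every symbol has occurred. So the positions $V_w=V(\sigma_w,k)$, $w\in\mathcal P_k$, form a branching random walk that never dies out, and
\[
\E\sum_{w\in\mathcal P_1}e^{-(d+s)\sigma_w}=\sum_{w\in\mathcal P_1}(K+s)^{-|w|}=1/P(s).
\]
By the definition of $c$, we get $\E\sum_{\mathcal P_1}e^{-V_w}=1$, $\E\sum_{\mathcal P_1}V_we^{-V_w}=0$ and $\E\sum_{\mathcal P_1}V_w^2e^{-V_w}<\infty$. For $\beta>d/\lambda_*$, the sum of $e^{-\beta\lambda_*\sigma_w}$ over all words is at most $C(1+\sup_te^{-dt}n_t)$. So $\sum_{\mathcal P_1}e^{-\beta V_w}$ has all moments for such $\beta$, and $d/\lambda_*<1$. Under these conditions Madaule proved the following.
\begin{itemize}
\item For $\beta>1$, $k\ge2$ and $y\ge1$ \cite[Proposition 2.1]{M1},
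\[
\Pv\Big(k^{3\beta/2}\sum_{w\in\mathcal P_k}e^{-\beta V_w}\ge e^{\beta y}\Big)\le C(1+y)e^{-y}.
\]
\item Let $\mathcal W_\beta$ be the limit of $\sum_{\mathcal P_k}e^{-\beta V_w}$ divided by its mean. As $\beta\uparrow1$, $\mathcal W_\beta/(1-\beta)$ converges in probability to twice the limit of the derivative martingale, which is almost surely positive \cite[Theorem 1.1]{M2}.
\end{itemize}
Each $w$ with $\delta_w=k$ has exactly one prefix in $\mathcal P_k$. Given the lifetimes of the cliques with $\delta_w<k$, the mean of $\Xi_k(\beta)$ is thus at most $C(1+k)^{3\beta/2}\sum_{\mathcal P_k}e^{-\beta V_w}$. Jensen's inequality gives the first claim.

Fix $x\in(0,c)$ and let $W=\sum_AW^A(x)/\sum_Aa_A(s)$. Let $W_w$ be its copy built inside $S_w$. By Fatou's lemma $W\ge\sum_{\mathcal P_k}z^ke^{-\lambda\sigma_w}W_w$. Both sides have mean $1$, so they are equal. Conditioning as above and letting $k\to\infty$ gives $W=\mathcal W_{\lambda/\lambda_*}$. The second claim follows.
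\end{proof}

\subsection{Up to the front}
For an integer $m$ with $y=b_t-m\ge1$, let $m^*=\lceil b_t+y\rceil$.

\begin{lemma}[Cancellation with the image]\label{lem:image}
There is $\ve>0$ with the following properties, where $\hV=\hV(r,\delta)$. Let $1\le y\le\ve t$, $0\le r\le t$ and $\delta\ge0$, and let $\mu^\circ$ be either $\mu_{t-r}(\cdot,B)$ or $\ind_{\{1\}}$. Then
\[
\frac ty\Big|\frac{\mu^\circ(m-\delta)}{\nu_t(m)}-\frac{\mu^\circ(m^*-\delta)}{\nu_t(m^*)}\Big|
\le C\big[(1+r+\delta)^{-7/5}+(y+|b_t-\delta|)^{-7/5}\big]e^{-\hV+|\hV|/4}.
\]
For $0<\xi\le\ve$ and all $r,\delta\ge0$,
\[
\xi^{-1}\big|\varphi(s(c-\xi))-\varphi(s(c+\xi))\big|\le C(1+r+\delta)^{-7/5}e^{-\hV+|\hV|/4}.
\]
\end{lemma}

\begin{proof}
Put $u=t-r$, $c_t=b_t/t$, $g=c_tr-\delta$ and $V_t=\lambda(c_t)r-\theta(c_t)\delta$. Then
\[
V_t-V=(\theta(c_t)-\theta_*)g+r\big(I(c)-I(c_t)-\theta_*(c-c_t)\big)=o(1)g+O(1).
\]
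Write $\varrho(v)=\mu^\circ(c_tu+g+v)/\nu_t(c_tt+v)$. The two ratios in the lemma are $\varrho(v_-)$ and $\varrho(v_+)$, where $v_-=-y$ and $v_+=m^*-b_t\in[y,y+1)$. Fix a small $\eta_0>0$. We claim that, for small $\ve$,
\begin{equation}\label{eq:claim}
|\varrho(v_-)-\varrho(v_+)|\le Ce^{-V_t+\eta_0|g|}\,y\sqrt t\,(u+y)^{-3/2}.
\end{equation}
We choose constants $\ve_0,\eta_1,\ve$ in this order, each small compared with $\eta_0$ and with the preceding ones.

\emph{Case 1: $y+|g|\le\ve_0u$.} Then $u$ is large and the indicator version of $\varrho$ vanishes. Put $\Lambda(\xi)=I(c_t+\xi)-I(c_t)-\theta(c_t)\xi$. By \eqref{eq:saddle}, and \eqref{eq:ratio} with $r=\delta=0$, for $v=v_\pm$,
\[
\varrho(v)=e^{-V_t}\sqrt{t/u}\,\Big(a_B(s(c_t))+O\Big(\frac{y+|g|}u\Big)\Big)e^{-\psi_g(v)},\qquad
\psi_g(v)=u\Lambda\Big(\frac{g+v}u\Big)-t\Lambda\Big(\frac vt\Big).
\]
We have $|\psi_g-\psi_0|\le C|g|(|g|+y)/u\le C\ve_0|g|$. Moreover,
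\[
\psi_0(v)=\int_u^t\Big[\frac v\tau\Lambda'\Big(\frac v\tau\Big)-\Lambda\Big(\frac v\tau\Big)\Big]\mathrm d\tau
=\frac{\Lambda''(0)v^2}2\Big(\frac1u-\frac1t\Big)\big(1+O(y/u)\big).
\]
With $q=\frac12\Lambda''(0)y^2(1/u-1/t)$, this gives $\psi_0(v_\pm)\ge q/2$ and $\psi_0(v_\pm)=q+O((1+q)y/u)$. So $e^{-\psi_0(v_\pm)}=e^{-q}+O(y/u)$. Hence both $\varrho(v_\pm)$ equal
\[
e^{-V_t}\sqrt{t/u}\,\big(a_B(s(c_t))e^{-q}+O(e^{\eta_0|g|}y/u)\big),
\]
and \eqref{eq:claim} follows.

\emph{Case 2: $y+|g|>\ve_0u$.} Use \eqref{eq:chernoff} at the points $x$ with $\theta(x)=\theta(c_t)\pm\eta_1$ for the numerator, and \eqref{eq:saddle} for the denominator. For $v=v_\pm$ this gives
\begin{align*}
\varrho(v)&\le C\sqrt t\,\exp\big(-V_t-\eta_1|g+v|+C\eta_1^2u+C\ve y\big)\\
&\le C\sqrt t\,\exp\big(-V_t+2\eta_1|g|-\eta_1(y+|g|)/2\big).
\end{align*}
Since $u+y\le C(y+|g|)$, we obtain \eqref{eq:claim} again.

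Now put $\widetilde V=V-\frac32\log(1+r)$. Then
\[
\theta_*g=V-\frac{3r}{2t}\log t=\widetilde V+O\big(\log(2+\min(r,u))\big).
\]
For small $\eta_0$, the right side of \eqref{eq:claim} multiplied by $t/y$ is therefore at most $Ce^{-\widetilde V+|\widetilde V|/5}$ times $(1+r)^{-7/5}$ if $r\le t/2$, and times $(u+y)^{-7/5}$ if $r>t/2$. Let $\Theta=2+|\hV|$. From $|cr-\delta|\le C(\Theta+\log(1+\delta))$ we see that $1+r$ and $1+\delta$ agree up to a factor $C\Theta$. In particular $\widetilde V=\hV+O(\log\Theta)$. Also $|b_t-\delta|=|c_tu+g|\le C\Theta(1+u)$. Powers of $\Theta$ are absorbed by $e^{|\hV|/20}$, and the first assertion follows.

For the second, \eqref{eq:basic} gives
\begin{equation}\label{eq:tilt}
z(x)^\delta e^{-\lambda(x)r}=\exp\Big(-\frac{\theta(x)}{\theta_*}V-r\,q(x)\Big),\qquad q(x)=\int_c^x(v-c)\theta'(v)\,\mathrm dv .
\end{equation}
Here $q(c\pm\xi)=\frac12\theta'(c)\xi^2(1+O(\xi))$. As in Case 1, the difference is $O(\xi e^{-V+\eta_0|V|})$, and we pass to $\hV$ in the same way.
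\end{proof}

We need an envelope for $f_t$ that does not vanish at the front. Put $\chi(y)=y$ for $y\ge1$ and $\chi(y)=e^{\theta_*(y-1)/8}$ for $y<1$, and define
\[
\bar f_t(m)=\frac{\chi(b_t-m)}t\,\nu_t(m),\qquad Y_t=\max_{1\le m\le b_t+t^{3/4}}\frac{L_t(m)}{\bar f_t(m)} .
\]

\begin{proposition}[The whole profile]\label{prop:edge}
Almost surely, $U^A(x):=W^A(x)/(c-x)$ extends continuously to $[0,c]$ and $\sum_AU^A(c)>0$. We have $\E\sup(U^A)^{3/4}<\infty$ and $\sup_{t\ge t_0}\E Y_t^{3/4}<\infty$. If $\omega=\omega(t)\to\infty$, then
\[
\max_{1\le m\le b_t-\omega}\Big|\frac{L_t(m,A)}{f_t(m)}-U^A(m/t)\Big|\to0\quad\text{in probability.}
\]
Finally,
\begin{equation}\label{eq:beyond}
\E L_t(m)^{3/4}\le Ce^{-\frac{15}{16}\theta_*(m-b_t)}\qquad(m\ge b_t-1).
\end{equation}
\end{proposition}

\begin{proof}
A vertex $w$ counted by $L_t(m)$ has $\delta_w=m-1$ and $\sigma_w\le t$. So $L_t(m)\le e^{\beta\hV(t,m-1)}\Xi_{m-1}(\beta)$. For $m\ge b_t-1$ we have $\hV(t,m-1)\le\theta_*(b_t-m)+C$. Lemma \ref{lem:brw} with $\beta=5/4$ gives \eqref{eq:beyond}.

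Next, suppose that $J(r,w)\le C\alpha_ke^{-\hV(r,k)+|\hV(r,k)|/4}$ for $r\in[R,R']$, where $k=\delta_w$. Integration over $r\ge\sigma_w$ shows that
\[
\int_R^{R'}\sum_{w\in\CA_r}J(r,w)^2\,\mathrm dr\le C\sum_k\alpha_k^2\big(\Xi_k(3/2)+\Xi_k(5/2)\big).
\]
Since $3/8<2/5$, Lemma \ref{lem:brw} turns \eqref{eq:nem} into
\begin{equation}\label{eq:nem2}
\E\max_{i\le N}|M^i_{R'}-M_R^i|^{3/4}\le C\log(2N)\sum_k\alpha_k^{3/4}.
\end{equation}

\emph{The limit function.} For $0\le\xi\le\ve$ let
\[
D_r(\xi)=-\int_{-1}^1(W_r^A)'(c+v\xi)\,\mathrm dv,
\]
which equals $(W_r^A(c-\xi)-W_r^A(c+\xi))/\xi$ for $\xi>0$. By \eqref{eq:cauchy}, the first two derivatives of $W_r^A$ near $c$ are at most $C(1+r)^2\CG_r$. Let $1\le R\le R'\le2R$. Apply \eqref{eq:nem2} to the $D_r(\xi)$ with $\xi$ in a grid of mesh $R^{-10}$. By Lemma \ref{lem:image} we may take $\alpha_k=(R+k)^{-7/5}$, so that $\sum_k\alpha_k^{3/4}\le CR^{-1/20}$. Between grid points use the derivative bound and \eqref{eq:mean}. We get $\E\sup|D_{R'}-D_R|^{3/4}\le CR^{-1/30}$. Hence there is a continuous function $D$ on $[0,\ve]$ with
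\begin{equation}\label{eq:D}
\E\sup|D-D_R|^{3/4}\le CR^{-1/30}\qquad(R\ge1).
\end{equation}
For $x>c$, \eqref{eq:tilt} gives $W_r^A(x)\le Ce^{-rq(x)}(\sum_{w\in\CA_r}e^{-V(r,\delta_w)})^{\theta(x)/\theta_*}$, which tends to $0$ in probability by \eqref{eq:mean}. So $D(\xi)=U^A(c-\xi)$ for $\xi>0$. Together with Proposition \ref{prop:bulk} and Lemma \ref{lem:brw}, this proves the statements on $U^A$.

\emph{The profile.} Let $\ell\le\ve t$ be a power of $2$, and put $R=\ell^{1/10}$. For the $m$ with $y=b_t-m\in[\ell,2\ell)$ and $y\le\ve t$, consider
\[
M_r^m=\frac ty\,\E\Big[\frac{L_t(m,A)}{\nu_t(m)}-\frac{L_t(m^*,A)}{\nu_t(m^*)}\,\Big|\,\CF_r\Big].
\]
By Lemma \ref{lem:image}, \eqref{eq:nem2} applies on $[R,t]$ with $\alpha_k=(R+k)^{-7/5}+(\ell+|b_t-k|)^{-7/5}$. So $\E\max_m|M_t^m-M_R^m|^{3/4}\le C\ell^{-\eta}$.

At time $t$, the martingale $M^m$ differs from $L_t(m,A)/f_t(m)$ by the image term. By \eqref{eq:beyond} and \eqref{eq:front}, this term has $\frac34$-moment at most $Ce^{-\eta y}$, provided that $\ve$ is small.

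At time $R$, \eqref{eq:doob} and \eqref{eq:ratio} give
\[
M_R^m=-\frac ty\int_{m/t}^{m^*/t}(W_R^A)'(x)\,\mathrm dx+O(R^2\CG_R/\ell),
\]
apart from the terms containing $L_R$, whose means add up over $m$ to at most $Ct^3e^{-(t-R)}$. The interval of integration has length $2y/t+O(1/t)$ and centre $c+O(\log t/t)$. So the right side is $D_R(y/t)+O(R^2\CG_R\ell^{-1/2})$, and this error has mean $O(\ell^{-1/5})$.

Combining these estimates with \eqref{eq:D}, we find
\[
\E\max_{m}\Big|\frac{L_t(m,A)}{f_t(m)}-U^A(c-y/t)\Big|^{3/4}\le C\ell^{-\eta}.
\]
Sum over $\ell\ge\omega/2$, note that $c-y/t=m/t+o(1)$, and use Proposition \ref{prop:bulk} for $y>\ve t$. This proves the convergence. Summing over all $\ell$ instead bounds the part of $Y_t$ with $y\ge1$. For $-t^{3/4}\le y<1$, \eqref{eq:beyond} and \eqref{eq:front} give $\E(L_t(m)/\bar f_t(m))^{3/4}\le Ce^{-\eta|y|}$, which is summable.
\end{proof}

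\section{Distances in RANs}\label{sec:pairs}

Let $N(t,k)$ be the number of ordered pairs of vertices at distance $k$ at time $t$. It increases with $t$. In this section $\omega=\omega(t)\to\infty$, $2\le k\le2b_t-\omega$ and $\Delta=2b_t-k$. Unless stated otherwise, $z$ and $\lambda$ are evaluated at $x=k/2t$, and all estimates are uniform in $k$.

\subsection{The convolution}
Put $\Pi_t(k)=kt^{-2}e^{2\lambda t}z^{-k}$. By \eqref{eq:saddle} and \eqref{eq:basic}, for $i+j=k$,
\begin{equation}\label{eq:gauss}
\nu_t(i)\nu_t(j)\le C\,\Pi_t(k)e^{-(i-j)^2/4k},\qquad F_t(k)\ge\eta\,\Pi_t(k)\Delta^2/t^2 .
\end{equation}
The lower bound comes from the term $i=\lfloor k/2\rfloor$. Call $(i,j)$ \emph{central} if $|i-j|\le t^{3/5}$ and $\max(i,j)\le b_t-\omega^{1/3}$. The sum of $\chi(y)\chi(\Delta-y)$ over $y\in b_t+\mathbb Z$ with $y<\omega^{1/3}$ is at most $C\omega^{2/3}\Delta=o(\Delta^2)$. So \eqref{eq:gauss} gives
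\begin{equation}\label{eq:noncentral}
\sum_{i+j=k,\ (i,j)\text{ not central}}\bar f_t(i)\bar f_t(j)=o(F_t(k)).
\end{equation}
Let $\iota\in\{0,1\}$. For central $(i,j)$ and bounded $\tau\ge0$, Lemma \ref{lem:saddle} gives
\begin{equation}\label{eq:central}
f_{t-\tau}(i-\iota)f_{t-\tau}(j)=\big(z^\iota e^{-2\lambda\tau}+o(1)\big)f_t(i)f_t(j).
\end{equation}
For all $i+j=k$ and $0\le\tau\le\log^2t$, \eqref{eq:mono} and the bound $\bar f_t(i-1)\le C\bar f_t(i)$ give
\begin{equation}\label{eq:dom}
\bar f_{t-\tau}(i-\iota)\bar f_{t-\tau}(j)\le Ce^{-(2d-2+2x)\tau}\bar f_t(i)\bar f_t(j).
\end{equation}
In particular, uniformly for bounded $\tau$ of either sign,
\begin{equation}\label{eq:shift}
F_{t+\tau}(k)/F_t(k)=e^{2\lambda\tau}+o(1).
\end{equation}

\subsection{Summing over the common ancestor}
Let $L^w$, $Y^w_t$ and $U^A_w$ be the copies of $L$, $Y_t$ and $U^A$ built inside $S_w$, with time counted from $\sigma_w$. The copies belonging to the children of $w$ are independent of each other and of $\tau_w$. With $\iota=\iota(a,A,b,B)$ from Lemma \ref{lem:types}(c), define
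\begin{equation}\label{eq:Psi}
Q_w(x)=\sum_{a\ne b}\sum_{A,B}z(x)^\iota\,U^A_{wa}(x)U^B_{wb}(x),\qquad \Psi(x)=\sum_we^{-2\lambda(x)\tau_w}Q_w(x).
\end{equation}
Let $x_0=0$ if $d\ge3$, and let $x_0\in(0,c/2)$ be arbitrary if $d=2$. Then
\begin{equation}\label{eq:gap}
2\lambda(x)\ge2d-2+2x\ge d+\eta\quad(x\ge x_0),\qquad \tfrac34(2d-2+c)>d .
\end{equation}
For $d=2$ the last inequality says that $c>2/3$.

\begin{proposition}\label{prop:pairs}
Almost surely $\Psi$ is continuous and positive on $[x_0,c]$. Restrict to $k\ge2x_0t$. Then $N(t,k)/F_t(k)-\Psi(k/2t)$ tends to $0$ uniformly in $k\le2b_t-\omega$ in probability, and uniformly in $k\le2x_1t$ almost surely for every $x_1<c$.
\end{proposition}

\begin{proof}
We have $\E\sum_we^{-\alpha\tau_w}<\infty$ for $\alpha>d$. By \eqref{eq:gap}, the series $\Psi$ converges uniformly: use first moments on $[x_0,c/2]$ and $\frac34$-moments on $[c/2,c]$.

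For each $x$ we have $\Pv(Q_w(x)>0)>0$. For $x>0$ this holds because $\sum_AU^A(x)$ is not almost surely zero. For $x=0$, take $A=\{a\}$ and $B=\{b\}$, so that $\iota=0$, and use $a_1(-1)>0$. By continuity, $x$ has a neighbourhood on which $Q_w>0$ with positive probability. Since infinitely many of the $Q_w$ are independent, almost surely one of them is positive there. Compactness gives $\Psi>0$ on $[x_0,c]$.

Call a pair of vertices \emph{regular} if its members are inside $S_{wa}$ and $S_{wb}$, for some $a\ne b$ and some $w$ with $\tau_w\le\log^2t$, and their distances from these two cliques differ by at most $t^{2/3}$. We bound the expected number of other pairs at distance $k$, using \eqref{eq:chernoff}, \eqref{eq:gauss} and \eqref{eq:gap}.
\begin{itemize}
\item Pairs that contain a vertex of $S$, or in which one code is a prefix of the other, contribute at most $Cte^{\max(d,\lambda)t}z^{-k}$.
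\item The remaining pairs with $\tau_w>\log^2t$ contribute at most
\[
Ct\int_{\log^2t}^te^{d\tau}e^{2\lambda(t-\tau)}z^{-k}\,\mathrm d\tau .
\]
\item Those with $\tau_w\le\log^2t$ and distances differing by more than $t^{2/3}$ contribute at most $Cte^{d\log^2t-\eta t^{1/3}}\Pi_t(k)$, because $\mu_{t-\tau}(i-\iota,A)\le C\nu_t(i)$.
\end{itemize}
Each bound is at most $t^{-10}F_t(k)$. So the pairs that are not regular are uniformly negligible in probability, and almost surely along the grid $t=\sqrt j$.

The number of regular pairs belonging to $w$ is
\[
X_w=\ind_{\{\tau_w\le\log^2t\}}\sum_{a\ne b}\sum_{A,B}\ \sum_{\substack{i+j=k\\|i-\iota-j|\le t^{2/3}}}L^{wa}_{t-\tau_w}(i-\iota,A)\,L^{wb}_{t-\tau_w}(j,B).
\]
Fix $w$ and condition on $\tau_w$. Apply Proposition \ref{prop:edge} and \eqref{eq:central} to the central terms. Bound the others by means of $Y^{wa}_{t-\tau_w}Y^{wb}_{t-\tau_w}$, \eqref{eq:dom} and \eqref{eq:noncentral}. This shows that
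\begin{equation}\label{eq:Xw}
X_w/F_t(k)-e^{-2\lambda\tau_w}Q_w(x)\to0
\end{equation}
uniformly in $k$, in probability. The same bounds give
\begin{equation}\label{eq:Xdom}
X_w/F_t(k)\le C\ind_{\{\tau_w\le\log^2t\}}\,e^{-(2d-2+2x)\tau_w}\sum_{a\ne b}Y^{wa}_{t-\tau_w}Y^{wb}_{t-\tau_w}.
\end{equation}
The maximum of the right side over $x\ge c/2$ has $\frac34$-moment at most $C\,\E e^{-\frac34(2d-2+c)\tau_w}$, which is summable over $w$. This proves convergence in probability for $x\ge c/2$.

For $x\le x_1$, all levels occurring in $X_w$ are at most $x_2(t-\tau_w)$ for some $x_2<c$, so Proposition \ref{prop:bulk} applies. Then \eqref{eq:Xw} holds almost surely. Moreover, \eqref{eq:Xdom} holds with $Y^{wa}_{t-\tau_w}$ replaced by
\[
\bar Y^{wa}=\sup_{u\ge t_0}\ \max_{1\le m\le x_2u}L^{wa}_u(m)/\nu_u(m),
\]
which is integrable and does not depend on $t$. By \eqref{eq:gap} and independence, dominated convergence applies to the sum over $w$. This gives the almost sure statement along the grid. Monotonicity of $N(\cdot,k)$ and \eqref{eq:shift} extend it to all $t$. It also covers the range $x\le c/2$ left out above.
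\end{proof}

\subsection{Short distances in the plane}
Write $\nu_t^{*2}(k)=\sum_{i+j=k}\nu_t(i)\nu_t(j)$. For $k=o(t)$ we have $F_t(k)\sim c^2\nu_t^{*2}(k)$.

\begin{proposition}\label{prop:plane}
Let $d=2$. Almost surely, along every sequence with $t\to\infty$, $k\ge2$ and $k/t\to0$,
\[
N(t,k)\sim\frac83\,Z\,\frac t{k-1}\,\nu_t^{*2}(k).
\]
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{eq:int}
\int_0^te^{2\tau}\nu^{*2}_{t-\tau}(k)\,\mathrm d\tau\sim\frac t{k-1}\,\nu_t^{*2}(k).
\end{equation}
By \eqref{eq:mono}, the integrand is at most $(1-\tau/t)^{k-2}\nu_t^{*2}(k)$, which gives the upper bound. For the lower bound it suffices to check that, for fixed $M$, \eqref{eq:mono} is an asymptotic equality uniformly in $m\le k$ and $\tau/t\le\min(1-1/M,M/k)$. For bounded $m$ this is \eqref{eq:fixed}. For large $m$ it follows from \eqref{eq:saddle}, because $\kappa(x)\sim x^{-2}$ as $x\to0$,
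\[
\partial_u\big(-uI(m/u)\big)=s(m/u)=-1+m/u+O(m^2/u^2),
\]
and $\tau m^2/t^2\le Mk/t\to0$.

We use Nerman's strong law \cite[Theorem 5.4 and Section 7]{Ner} in the following form. If $\xi_w\ge0$ is a fixed integrable functional of the evolution inside $S_w$, seen from time $\tau_w$, then $e^{-2\tau}\sum_{\tau_w\le\tau}\xi_w\to Z\,\E\xi_\varnothing$ almost surely. The function $\tau\mapsto\nu^{*2}_{t-\tau}(k)$ decreases to $0$ on $[0,t]$, and $t/(k-1)\to\infty$. So integration by parts and \eqref{eq:int} give
\begin{equation}\label{eq:abel}
\sum_{\tau_w\le t}\xi_w\,\nu^{*2}_{t-\tau_w}(k)=\big(2Z\,\E\xi_\varnothing+o(1)\big)\frac t{k-1}\,\nu_t^{*2}(k).
\end{equation}

Let $X_w(u,k)$ be the number of ordered pairs at distance $k$, present at time $\tau_w+u$, whose longest common prefix is $w$. Put
\[
\epsilon_w(M)=\sup_{k\ge2,\ u\ge Mk}\big|X_w(u,k)/\nu_u^{*2}(k)-c^2Q_w(0)\big|.
\]
By Lemma \ref{lem:saddle}, $\nu_u^{*2}(k-1)\le C(k/u)\nu_u^{*2}(k)$, which controls the terms with $\iota=1$. Also $\nu_u(k)+\nu_u(k-1)\le Cu\,\nu_u(k-1)\le Cue^{-u}\nu^{*2}_u(k)$, which controls the pairs containing $w$. So Proposition \ref{prop:bulk} and Lemma \ref{lem:types}(c) give $\epsilon_w(M)\to0$ almost surely as $M\to\infty$. For large $M$, $\epsilon_w(M)$ is dominated by the integrable variable $C\sum_{a\ne b}(1+\bar Y^{wa})(1+\bar Y^{wb})$. Hence $\E\epsilon_\varnothing(M)\to0$.

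In the same way, pairs containing a vertex of $S$ contribute $o(\nu_t^{*2}(k))$. For $u<Mk$ we have $\nu_u^{*2}(k)\le Ce^{5Mk}$ by \eqref{eq:chernoff}. We also have $X_w(u,k)\le\xi_we^{4Mk}$, where $\xi_w$ is the supremum over $u$ of $e^{-4u}$ times the squared number of vertices inside $S_w$ at time $\tau_w+u$. This $\xi_w$ is integrable. Therefore
\begin{multline*}
\Big|N(t,k)-c^2\sum_{\tau_w\le t}Q_w(0)\,\nu^{*2}_{t-\tau_w}(k)\Big|\\
\le\sum_{\tau_w\le t}\epsilon_w(M)\,\nu^{*2}_{t-\tau_w}(k)+O(e^{2t+5Mk})+o(\nu_t^{*2}(k)).
\end{multline*}
Since $\nu_t^{*2}(k)\ge\eta\Pi_t(k)$, $\lambda\ge1$ and $z\le Ck/t$, we have $\frac t{k-1}\nu_t^{*2}(k)\ge e^{2t}(\eta t/k)^{k-1}$. So the term $O(e^{2t+5Mk})$ is negligible for fixed $M$. Apply \eqref{eq:abel} to both sums and let $M\to\infty$.

It remains to compute the constant. We have $a_A(-1)=1/3$ for singletons and $a_A(-1)=0$ otherwise. Each of the six ordered pairs of children shares two vertices. Hence $c^2\E Q_\varnothing(0)=12/9$, and $2\cdot12/9=8/3$.
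\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $d\ge3$ let $\Psi^*=\Psi$. For $d=2$ let $\Psi^*(x)=2x\Psi(x)$ for $x>0$, and $\Psi^*(0)=8Z/(3c^2)$. By Propositions \ref{prop:pairs} and \ref{prop:plane}, almost surely $N(t,k)/F_t^*(k)\to\Psi^*(x)$ along every sequence with $t\to\infty$ and $k/2t\to x\in[0,c)$. A diagonal argument shows that $\Psi^*$ is continuous at $0$. By compactness, (a) and (b) hold in continuous time with $\Psi^*$ in place of $\Phi$.

Now let $t=\frac1d\log n$, and let $T_n$ be the time of the $(n+1)$st split. Then $N_n(k)=N(T_n,k)$, and $T_n-t\to-\frac1d\log Z$ almost surely. By \eqref{eq:shift}, (b) holds with
\begin{equation}\label{eq:Phi}
\Phi(x)=Z^{-2\lambda(x)/d}\,\Psi^*(x).
\end{equation}
For (a), apply the continuous-time statement at the finitely many times $t+j/M$, $|j|\le M^2$. With probability tending to $1$ as $M\to\infty$, uniformly in large $n$, the time $T_n$ lies between two consecutive ones. Monotonicity and \eqref{eq:shift} then give $\max_k|R_n(k)-1|\le C/M+o(1)$, where $o(1)$ is in probability. Let $M\to\infty$.

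By (a), $\Diam_d(n)\ge2b_t-\omega_n-1$ with high probability whenever $\omega_n\to\infty$. Conversely, the diameter is at most $2\max_v\dist(v,S)+1$, and \eqref{eq:beyond} bounds $\Pv(L_t(m)\ge1)$. Applying this bound at the times $t+M$ completes the proof of tightness.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) Let $\bar x=1/H_1$, so that $I(\bar x)=I'(\bar x)=0$ and $I''(\bar x)=2/v$. For $|k-2\bar xt|\le t^{3/5}$, \eqref{eq:saddle} and \eqref{eq:noncentral} show that $F^*_t(k)$ is asymptotic to a constant times
\[
n^2t^{-1/2}\exp\big(-(k-2\bar xt)^2/2vt\big).
\]
Fix $x_1\in(\bar x,c)$. For the other $k\le2x_1t$, \eqref{eq:gauss} gives $F^*_t(k)\le n^2e^{-\eta t^{1/5}}$. A pair at distance more than $2x_1t$ contains a vertex at distance at least $x_1t-1$ from $S$. By \eqref{eq:chernoff}, the expected number of such vertices at time $t+M$ is at most $C_Me^{(d-I(x_1))t}$. By the Borel--Cantelli lemma along integer times, these pairs number $O(n^{2-\eta})$ almost surely. Now apply Theorem \ref{thm:main}(b). The constant is determined by $\sum_kN_n(k)\sim n^2$.

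(ii) By \eqref{eq:fixed}, $F_t(k)\sim c^2K^ke^{2(d-1)t}(2t)^{k-2}/(k-2)!$. For $d=2$, \eqref{eq:Phi} gives $c^2\Phi(0)=8/3$.

(iii) By \eqref{eq:saddle}, $f_t(b_t-y)\sim ye^{\theta_*y}/\sqrt{2\pi c\kappa(c)}$ uniformly in $0<y\le\Delta$. Hence $F_t(k)\sim\Delta^3e^{\theta_*\Delta}/(12\pi c\kappa(c))$. For $d=2$, also $t/(k-1)\to1/(2c)$.
\end{proof}

\begin{remark}[The range cannot be extended]\label{rem:sharp}
Fix $\omega\ge4$ and let $k=\lfloor2b_t-\omega\rfloor$ with $t=\frac1d\log n$. The fractional parts of $b_t$ have every point of $[0,1]$ as a limit point. By the formula for $f_t$ in the last proof, the limit points of $F^*_t(k)$ therefore contain an interval. Since $N_n(k)$ is an integer, $R_n(k)\to1$ in probability would force $y\,\Phi(c)$ to be almost surely an integer for every $y$ in that interval. This is impossible, so the condition $\omega_n\to\infty$ in Theorem \ref{thm:main}(a) is needed.
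\end{remark}

\end{document}
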